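\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tv}{{\rm TV}}
\newcommand{\tc}{\,|\,}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbS}{\mathbb S}
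\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\pa}{par}

\title[Sharp estimates in Kac's program for recombinations]{Sharp propagation of chaos and entropy production for generalized random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $N$-particle system associated with the nonlinear recombination equation. For every separating recombination measure we prove a modified logarithmic Sobolev inequality for the generalized random transpositions which is uniform in $N$, and we compute the limit of the optimal constant as $N\to\infty$. The limit is an explicit minimum over the partitions of the set of sites. We also show that chaos propagates uniformly in time, for an arbitrary recombination measure, with the optimal error $O(k/N)$ on the $k$-particle marginals. These results sharpen the two main theorems of Caputo and Parisi and answer a question raised in their work.
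\end{abstract}

\maketitle

\section{Introduction}
The recombination equation of population genetics is a Boltzmann type equation in which particles are strings, and two colliding strings swap the letters in a random set of positions \cite{RRS,CS}. Kac's program \cite{Kac,MM} proposes to study an equation of this kind through a Markov process with $N$ particles. Two estimates are needed: one for the distance between the particle system and the equation, and one for the relaxation of the particle system.

Caputo and Parisi \cite{CP} obtained both. They proved propagation of chaos with error $O(1/\sqrt N)$ uniformly in time. Under a hypothesis on the recombination measure called strict separation, they also proved an entropy production bound which is uniform in $N$. Later work has established cutoff for the nonlinear dynamics \cite{CLL,KS} and has treated exchange dynamics with interacting equilibria \cite{CM,ACCMS}. To our knowledge, the two estimates of \cite{CP} have not been improved.

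The aim of this paper is to find their sharp forms. We determine the order of the error in the propagation of chaos, and the exact asymptotic entropy production rate, with no strict separation hypothesis. We start by recalling the model. Statements from \cite{CP} are numbered as in the arXiv version.

\subsection{The nonlinear equation}
Fix $n\ge2$ and finite sets $X_1,\dots,X_n$, and put $\Om=\prod_iX_i$. Write $\cP(\Om)$ for the set of probability measures on $\Om$, and $p_A$ for the marginal of $p\in\cP(\Om)$ on $A\subset[n]$. A {\em recombination measure} is a probability $\nu$ on the subsets of $[n]$. The associated equation is
\begin{equation}\label{boltz}
\frac{d}{dt}\,p_t=\sum_{A\subset[n]}\nu(A)\left(p_{t,A}\otimes p_{t,A^c}-p_t\right),\qquad p_0=p.
\end{equation}
It conserves the single site marginals $p_i$, and we set $\pi=\otimes_ip_i$. Define
\[
D(\nu)=\min_{i\neq i'}\,\nu\left(|A\cap\{i,i'\}|=1\right).
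\]
The measure $\nu$ is {\em separating} if $D(\nu)>0$. In that case, by \cite[Theorem 1.13]{CP},
\begin{equation}\label{tvdecay}
\|p_t-\pi\|_\tv\le\tbinom n2\,e^{-D(\nu)t},
\end{equation}
where $\|\cdot\|_\tv$ is half the $\ell^1$ norm. The standard examples are the {\em uniform crossover}, where $A$ is uniform among all subsets, and the {\em one-point crossover}, where $A$ is uniform among the $n+1$ sets $\{1,\dots,i\}$, $0\le i\le n$.

\subsection{The particle system}
A configuration $\eta\in\Om^N$ is a matrix with rows $\eta(1),\dots,\eta(N)$, the particles, and columns $\eta_1,\dots,\eta_n$. Let $\eta^{j,l,A}$ be obtained from $\eta$ by swapping $\eta_i(j)$ and $\eta_i(l)$ for all $i\in A$. The particle system has generator
\[
\cL_Nf(\eta)=\frac1N\sum_{j<l}\sum_A\nu(A)\left(f(\eta^{j,l,A})-f(\eta)\right).
\]
We write $\mu^{j,l,A}$ for the image of a measure $\mu$ under this swap, and $\mu_{N,t}=\mu_Ne^{t\cL_N}$ for the law at time $t$. A measure is {\em symmetric} if it is invariant under permutations of the rows, and $P_k$ denotes the marginal on the first $k$ rows.

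The dynamics conserves the frequency $\rho_{i,x}$ of each letter $x$ in each column $i$. Let $\Om_\rho$ be the set of configurations with frequencies $\rho$, and $\pi_\rho$ the uniform measure on it. The {\em canonical tensor product} $\gamma_N(p)$ is $p^{\otimes N}$ conditioned on $\Om_\rho$, where $N\rho_{i,x}=\lfloor Np_i(x)\rfloor$ for all letters $x$ except a reference letter $0\in X_i$. As in \cite{CP}, call $p$ {\em irreducible} if for all $i$ and $x\neq0$ the support of $p$ contains two strings which agree off $i$ and take the values $x$ and $0$ at $i$. For such $p$, \cite[Theorem 2.6]{CP} gives
\begin{equation}\label{canon}
\|P_k\gamma_N(p)-p^{\otimes k}\|_\tv\le C(p)\,\frac kN,\qquad 1\le k\le N.
\end{equation}

\subsection{Uniform in time propagation of chaos}
For separating $\nu$, irreducible $p$ and $\mu_N=\gamma_N(p)$, \cite[Theorem 1.5]{CP} bounds $\|P_k\mu_{N,t}-p_t^{\otimes k}\|_\tv$ by $C_k/\sqrt N$. The question whether the true order is $1/N$ is raised in \cite[Remark 1.6]{CP}. Our first result answers it and also gives the dependence on $k$.

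\begin{theorem}\label{th:chaos}
For every recombination measure $\nu$ and every $p\in\cP(\Om)$ there is $C=C(\nu,p)$ such that, for all $1\le k\le N$ and all symmetric $\mu_N\in\cP(\Om^N)$,
\begin{equation}\label{eq:chaos}
\sup_{t\ge0}\|P_k\mu_{N,t}-p_t^{\otimes k}\|_\tv\le\|P_m\mu_N-p^{\otimes m}\|_\tv+\frac{Ck}N,\qquad m=\min\{kn,N\}.
\end{equation}
In particular, the left hand side is $O(k/N)$ if $\mu_N=p^{\otimes N}$, or if $p$ is irreducible and $\mu_N=\gamma_N(p)$.
\end{theorem}

The order $k/N$ is optimal for all $2\le k\le N$; see Remark \ref{rem:sharp}. It is the same order that was found for mean field diffusions in \cite{Lacker,LL}. The proof uses the fact that a particle inherits its letters from at most $n$ ancestors, which is familiar from the Moran model \cite{EPB}.

\subsection{Entropy production for generalized random transpositions}
The {\em generalized random transposition} (GRT) process is the process generated by $\cL_N$ on $\cS_{N,n}=S_N^n$, so that each column is a permutation of $[N]$. Let $H(\cdot\tc\cdot)$ denote relative entropy. The entropy production of a probability $\mu$ on $\cS_{N,n}$ is
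\[
\cE(\mu)=\frac1N\sum_{j<l}\sum_A\nu(A)\,H(\mu\tc\mu^{j,l,A}).
\]
This is the Dirichlet form evaluated at $(f,\log f)$, where $f$ is the density of $\mu$ with respect to the uniform measure.

There may be conserved parities. Let $\pa(\eta)\in\bbF_2^n$ list the parities of the columns of $\eta$. Let $V\subset\bbF_2^n$ be the span of the vectors $\ind_A$ with $\nu(A)>0$, and let $V_\bbS$ be the span of $V$ and $\ind_{[n]}$. A {\em class} is the preimage under $\pa$ of a coset of $V$, and a {\em symmetric class} is the preimage of a coset of $V_\bbS$. Any such set $\cC$ is invariant under the dynamics, and the uniform measure $\pi_\cC$ on it is reversible.

\begin{definition}
The {\em entropy production rate} $\alpha(N,\nu)$ is the largest $\alpha$ such that
\begin{equation}\label{mlsi}
\alpha\,H(\mu\tc\pi_\cC)\le\cE(\mu)
\end{equation}
for all classes $\cC$ and all $\mu\in\cP(\cC)$. The rate $\alpha_\bbS(N,\nu)$ is defined in the same way, with symmetric classes and symmetric measures.
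\end{definition}

Inequality \eqref{mlsi} is equivalent to the decay $H(\mu e^{t\cL_N}\tc\pi_\cC)\le e^{-\alpha t}H(\mu\tc\pi_\cC)$; see \cite{BT}. When there is only one class, respectively one symmetric class, these are the constants $\alpha(N,n)$ and $\alpha_\bbS(N,n)$ of \cite{CP}. Otherwise the constants of \cite{CP} vanish.

In \cite{CP}, $\nu$ is called strictly separating if every site $i$ belongs to a set $A$ with $\nu(A)\nu(A\setminus\{i\})>0$. Theorem 1.8 there states that $\inf_N\alpha(N,\nu)>0$ for such $\nu$. Proposition 1.11 there states that $\limsup_N\alpha(N,n)\le4/n+O(n^{-2})$ for all $\nu$. To describe the actual limit we need the following quantity.

\begin{definition}
A set $A$ {\em cuts} a partition $\cB$ of $[n]$ if some block of $\cB$ meets both $A$ and $A^c$. Writing $|\cB|$ for the number of blocks, set
\begin{equation}\label{theta}
\theta(\nu)=\min_{\cB:\,|\cB|<n}\ \frac{\nu(A\text{ cuts }\cB)}{n-|\cB|}.
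\end{equation}
We denote by $\hat\nu$ the measure $\nu$ regarded as a recombination measure on the $n+1$ sites $\{0,1,\dots,n\}$, so that $0\notin A$ almost surely.
\end{definition}

Note that $D(\nu)/(n-1)\le\theta(\nu)\le\min\{D(\nu),1/(n-1)\}$. Thus $\theta(\nu)>0$ exactly when $\nu$ is separating. The following is the main result of the paper.

\begin{theorem}\label{th:ent}
Let $\nu$ be separating. Then $\inf_{N\ge2}\alpha_\bbS(N,\nu)>0$ and, as $N\to\infty$,
\begin{equation}\label{eq:main}
\alpha_\bbS(N,\nu)=\frac{\theta(\nu)}2+O\left(\frac{\log\log N}{\log N}\right),
\end{equation}
where the implied constant depends only on $\nu$. If moreover $\nu(A\ni i)>0$ for all $i$, then the same statements hold for $\alpha(N,\nu)$, with $\theta(\hat\nu)$ in place of $\theta(\nu)$.
\end{theorem}

The hypotheses only remove redundant sites. Sites that are never separated move together and can be identified, and a site with $\nu(A\ni i)=0$ never moves and can be deleted. In particular, reducibility is the only obstruction to a uniform bound on all of $\cS_{N,n}$.

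\begin{corollary}\label{cor:irr}
For any $\nu$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item the GRT process is irreducible on $\cS_{N,n}$ for some $N\ge2$;
\item $V=\bbF_2^n$;
\item \eqref{mlsi} holds for $\cC=\cS_{N,n}$ and all $N\ge2$, with $\alpha>0$ independent of $N$.
\end{enumerate}
\end{corollary}

Strict separation implies (ii), but not conversely: take $A$ uniform among the sets of a given odd size $r<n$.

\begin{remark}
The uniform crossover cuts $\cB$ with probability $1-2^{|\cB|-n}$. For the one-point crossover, at most $|\cB|-1$ of the sets $\{1,\dots,i\}$, $1\le i<n$, are unions of blocks. In both cases the minimum in \eqref{theta} is attained at the partition with one block, and the same holds for $\hat\nu$. This gives the following limits.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c}
 & \text{lower bound in \cite{CP}} & \text{limit as }N\to\infty\\ \hline
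\text{one-point crossover, }\alpha\text{ and }\alpha_\bbS & \frac1{4(n+1)} & \frac1{2(n+1)}\\
\text{uniform crossover, }\alpha & \frac1{4n} & \frac{1-2^{-n}}{2n}\\
\text{uniform crossover, }\alpha_\bbS & \frac1{2(n+2)} & \frac{1-2^{1-n}}{2(n-1)}
\end{array}
\]
Since $\theta(\hat\nu)\le1/n$, the general upper bound $4/n+O(n^{-2})$ improves to $1/(2n)$.
\end{remark}

\begin{remark}
The bounds of \cite{CP} in the table hold for every $N$, whereas \eqref{eq:main} is asymptotic. For general $\nu$ and fixed $N$ there is no positive lower bound in terms of $n$ and $\theta(\nu)$ alone. Indeed, let $n=4$, take $A=\{1\}$ with probability $\delta$, and otherwise take $A$ uniform among the sets of size two. Then $\theta(\nu)\ge2(1-\delta)/9$. However, $\prod_i{\rm sgn}(\eta_i)$ is a symmetric eigenfunction of $-\cL_N$ with eigenvalue $\delta(N-1)$, so that $\alpha_\bbS(N,\nu)\le2\delta(N-1)$.
\end{remark}

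The proof in \cite{CP} uses averaging operators attached to nested sets, which commute. Such sets are not available for general $\nu$, and we argue differently. We reveal the particles one at a time and apply a nonlinear entropy inequality to the conditional law of the next particle. The error is controlled by the dependence between the next two particles, and these errors telescope.

Conditioning on one particle at a time is the basis of the known bounds for random transpositions \cite{GQ,Goel}. For mean field diffusions, conditional one-particle laws are used to pass from a nonlinear inequality to the particle system in \cite{CRW,Wang}. The telescoping is the idea behind the pinning lemma \cite{Montanari,RT}. The difficulties specific to our problem are that the alphabet grows with $N$, that particles cannot share letters, and that every error must be a small {\em multiple} of the entropy.

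\subsection{Entropy decay for all separating measures}
Our last result gives entropy decay on both sides of Kac's program, for arbitrary alphabets.

\begin{theorem}\label{th:kac}
Let $\nu$ be separating. If $N>\max_i|X_i|$, then for all $\rho$ and all symmetric $\mu_N\in\cP(\Om_\rho)$,
\begin{equation}\label{eq:rho}
H(\mu_{N,t}\tc\pi_\rho)\le e^{-\alpha_\bbS(N,\nu)\,t}H(\mu_N\tc\pi_\rho),\qquad t\ge0.
\end{equation}
Moreover, for all $p\in\cP(\Om)$ the solution of \eqref{boltz} satisfies
\begin{equation}\label{eq:nonlin}
H(p_t\tc\pi)\le e^{-\theta(\nu)\,t}H(p\tc\pi),\qquad t\ge0.
\end{equation}
\end{theorem}

A bound of the form \eqref{eq:nonlin} was proved for four specific models by Caputo and Sinclair \cite{CS}, and for strictly separating $\nu$ in \cite[Theorem 1.12]{CP}. For the two crossovers, $\theta(\nu)$ equals the rate obtained in \cite{CS}. We do not claim that it is the optimal rate for the nonlinear equation.

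\subsection{Organization of the paper}
Theorem \ref{th:chaos} is proved in Section \ref{sec:chaos}, which is independent of the rest. Section \ref{sec:ineq} contains the entropy inequalities for one and two particles. In Section \ref{sec:decay} we use them to prove Theorem \ref{th:ent}, Corollary \ref{cor:irr} and Theorem \ref{th:kac}.

\section{Uniform in time propagation of chaos}\label{sec:chaos}
We construct the process from a Poisson point process $\xi$ of collisions $e=(s,\{j,l\},A)$. Its intensity $\Lambda$ is $N^{-1}\nu(A)\,ds$ for each pair $\{j,l\}$ and each $A$. A collision permutes the entries of the matrix regardless of their values. Hence, given $\xi$, each row at time $t$ is a function of at most $n$ initial rows, and each initial row contributes to at most $n$ rows at time $t$.

Let $m=\min\{kn,N\}$. If $|\phi|\le1$ and $\phi$ depends on $k$ rows, it follows that $e^{t\cL_N}\phi$ is an average of functions bounded by $1$, each depending on at most $m$ rows. Therefore every symmetric signed measure $\zeta$ on $\Om^N$ satisfies
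\begin{equation}\label{anc}
\|P_k(\zeta e^{t\cL_N})\|_\tv\le\|P_m\zeta\|_\tv.
\end{equation}
Taking $\zeta=\mu_N-p^{\otimes N}$ reduces \eqref{eq:chaos} to the case $\mu_N=p^{\otimes N}$.

We make two more reductions. Sites that are never separated can be merged into one site with the product alphabet. If only one site remains, then $p_t=p$ and $p^{\otimes N}$ is stationary, so there is nothing to prove. Letters $x$ with $p_i(x)=0$ never occur and can be discarded. Thus in this section $\mu_N=p^{\otimes N}$, $\nu$ is separating, $\pi>0$ and $N\ge2$. The constants $c,C>0$ depend only on $\nu$ and $p$.

\subsection{A bound for a fixed number of particles}
\begin{lemma}\label{lem:rough}
For all $t\ge0$ and $k\le N$,
\[
\|P_k\mu_{N,t}-p_t^{\otimes k}\|_\tv\le\frac{5k^2n^2(1+2\log n)}{D(\nu)\,N}.
\]
\end{lemma}

\begin{proof}
With $\zeta_s=\partial_sp_s^{\otimes N}-p_s^{\otimes N}\cL_N$ we have
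\[
p_t^{\otimes N}-\mu_{N,t}=\int_0^t\zeta_s\,e^{(t-s)\cL_N}ds.
\]
By \eqref{boltz}, the pairs $j\le m<l$ contribute $\frac{N-m}N\partial_sp_s^{\otimes m}$ to $P_m(p_s^{\otimes N}\cL_N)$. Hence
\[
P_m\zeta_s=\frac mN\,\partial_sp_s^{\otimes m}-\frac1N\sum_{j<l\le m}\sum_A\nu(A)\left[(p_s^{\otimes m})^{j,l,A}-p_s^{\otimes m}\right].
\]
Set $u_s=\|p_s-\pi\|_\tv$. Since $\pi=\pi_A\otimes\pi_{A^c}$, we have $\|\partial_sp_s\|_\tv\le3u_s$. Since $\pi\otimes\pi$ is invariant under swaps, each square bracket has norm at most $4u_s$. Thus $\|P_m\zeta_s\|_\tv\le5m^2u_s/N$. By \eqref{tvdecay}, $u_s\le\min\{1,n^2e^{-D(\nu)s}\}$, and the integral of this bound is $(1+2\log n)/D(\nu)$. We conclude by \eqref{anc}.
\end{proof}

\subsection{Fluctuations of the empirical measure}
Let $\lambda_t$ be the empirical measure of the rows at time $t$. To replace $k^2$ by $k$ we need a variance bound that stays accurate when $p_t(\si)$ is small.

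\begin{lemma}\label{lem:var}
For all $t\ge0$ and $\si\in\Om$,
\[
\bbE\left[(\lambda_t(\si)-p_t(\si))^2\right]\le\frac CN\left(p_t(\si)+\frac1N\right).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{lower}
p_t\ge c\,\min\{t,1\}^{n-1}\,\pi,
\end{equation}
with $c$ depending only on $\nu$. Let $t\le1$ and $B\subset[n]$ with $|B|\ge2$. Choose $A$ with $\nu(A)>0$ such that $B\cap A$ and $B\setminus A$ are nonempty. By \eqref{boltz},
\[
p_{t,B}\ge e^{-1}\nu(A)\int_0^tp_{s,B\cap A}\otimes p_{s,B\setminus A}\,ds.
\]
Induction on $|B|$ gives $p_{t,B}\ge c\,t^{|B|-1}\pi_B$. For $t>1$, apply this with initial datum $p_{t-1}$. This proves \eqref{lower}.

If $t\ge1$, the lemma follows from \eqref{lower} by expanding the square and using Lemma \ref{lem:rough} with $k=1,2$.

Suppose $t\le1$. Let $I_j$ be the indicator that row $j$ equals $\si$ at time $t$, and put $U=\sum_jI_j=N\lambda_t(\si)$. By Lemma \ref{lem:rough}, $|\bbE I_1-p_t(\si)|\le C/N$. It is therefore enough to prove
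\begin{equation}\label{varU}
\var(U)\le CN\left(\bbE I_1+p_t(\si)\right).
\end{equation}
Given $\xi$, each row shares an initial row with at most $n^2$ rows, itself included. Hence $\var(U\tc\xi)\le n^2\,\bbE[U\tc\xi]$. By the Poincar\'e inequality for Poisson processes \cite{LP} and Jensen's inequality,
\[
\var\left(\bbE[U\tc\xi]\right)\le\bbE\int\left(U(\xi+\delta_e)-U(\xi)\right)^2\Lambda(de).
\]
An added collision changes at most $2n$ entries, so it changes $U$ by at most $2n$. Say that a collision at time $s\le t$ {\em touches} $j$ if, just after time $s$, one of its two rows holds an entry that ends in row $j$ at time $t$. This depends only on the collisions in $(s,t]$. Adding $e$ can change $I_j$ only if $e$ touches $j$. Reading time backwards, the collisions touching $j$ occur at rate at most $n$. Their number $R_j$ is thus stochastically dominated by a Poisson variable of mean $nt$. By the Mecke formula \cite{LP}, the last display is at most
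\[
2n\sum_j\bbE\int\ind(e\text{ touches }j)\left(I_j(\xi)+I_j(\xi+\delta_e)\right)\Lambda(de)\le2nN\left(n\,\bbE I_1+\bbE[R_1I_1]\right).
\]
Finally, $\bbE[R_1I_1]\le n\,\bbE I_1+\bbE[R_1;R_1>n]$, and $\bbE[R_1;R_1>n]\le Ct^{n}\le Cp_t(\si)$ by \eqref{lower}. This proves \eqref{varU}.
\end{proof}

\subsection{Proof of Theorem \ref{th:chaos}}
The finite de Finetti theorem of Diaconis and Freedman \cite{DF} gives
\[
\|P_k\mu_{N,t}-\bbE[\lambda_t^{\otimes k}]\|_\tv\le|\Om|\,k/N.
\]
Put $q=(1-\frac1N)p_t+\frac1N\pi$, so that $\|q^{\otimes k}-p_t^{\otimes k}\|_\tv\le k/N$. It remains to compare $\bbE[\lambda_t^{\otimes k}]$ with $q^{\otimes k}$.

Let $v=\lambda_t/q-1$ and $\chi=q[v^2]$. Since $q\ge c\,(p_t+1/N)$, Lemma \ref{lem:var} gives $\bbE\chi\le C/N$. Write the density of $\lambda_t^{\otimes k}$ with respect to $q^{\otimes k}$ as
\[
\prod_{j=1}^k\left(1+v(\si(j))\right)=1+\sum_{j=1}^kv(\si(j))+W.
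\]
As $q[v]=0$, orthogonality gives $q^{\otimes k}[W^2]=(1+\chi)^k-1-k\chi$. This is at most $(k\chi)^2$ if $k\chi\le1$. If $k\chi>1$, then $q^{\otimes k}[|W|]\le2+\sqrt{k\chi}$. In both cases $q^{\otimes k}[|W|]\le3k\chi$. We average the linear term before taking its norm, and obtain
\[
\|\bbE[\lambda_t^{\otimes k}]-q^{\otimes k}\|_\tv\le k\,\|P_1\mu_{N,t}-q\|_\tv+\tfrac32\,k\,\bbE\chi\le\frac{Ck}N,
\]
by Lemma \ref{lem:rough}. This proves \eqref{eq:chaos}. The statement about $\gamma_N(p)$ follows from \eqref{canon}. \qed

\begin{remark}\label{rem:sharp}
Let $\Om=\{0,1\}^n$, let $p$ be irreducible with $p_1$ uniform, and take $\mu_N=\gamma_N(p)$ with $N\ge4$ even. At any time, the number of ones at site $1$ among the first $k$ rows is hypergeometric under $\mu_{N,t}$, while it is binomial under $p_t^{\otimes k}$. For even $k\le N/2$, the ratio of the two probabilities at $k/2\pm u$ is
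\[
\prod_{a=0}^{k/2-1}\frac{N-2a}{N-2a-1}\ \prod_{b=1}^{u}\frac{N-k-2b+2}{N-k+2b}.
\]
If $u^2\le k/32$, this is at least $(1+\frac k{2N})(1-\frac{4u^2}N)\ge1+\frac k{4N}$. This range of $u$ has binomial probability bounded away from zero. By monotonicity in $k$, we get $\|P_k\mu_{N,t}-p_t^{\otimes k}\|_\tv\ge c\,k/N$ for all $2\le k\le N$ and $t\ge0$.
\end{remark}

\section{Entropy inequalities for one and two particles}\label{sec:ineq}
From now on $\nu$ is separating and $\theta=\theta(\nu)$. We write $\sh$ for Shannon entropy. For nonnegative measures $a,b$ on a finite set, let $\Delta(a,b)=\sum_x(\sqrt{a(x)}-\sqrt{b(x)})^2$. Recall that $\sqrt\Delta$ is a distance which does not increase under push forward. Moreover, if $a$ is a probability and $b$ has total mass $|b|$, then
\begin{equation}\label{hell}
\Delta(a,b)\le\sum_xa(x)\log\frac{a(x)}{b(x)}+|b|-1.
\end{equation}

\subsection{Greedy fragmentation}
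The constant $\theta$ enters the lower bounds through the following lemma.

\begin{lemma}\label{lem:greedy}
Let $h$ be a nondecreasing function on the subsets of $[n]$, with $h(\emptyset)=0$ and $h(\{i\})\le\ell$ for all $i$. For disjoint $S,T$ put $I(S,T)=h(S)+h(T)-h(S\cup T)$. Suppose that, for some $\delta\ge0$,
\begin{equation}\label{approx}
I(S,T)\le I(A,A^c)+\delta\qquad\text{whenever }S\subset A,\ T\subset A^c.
\end{equation}
Then
\[
\theta\,\Big(\sum_ih(\{i\})-h([n])\Big)\le\sum_A\nu(A)\min\{I(A,A^c),\ell\}+\delta.
\]
\end{lemma}

\begin{proof}
Let $c_A=\min\{I(A,A^c)+\delta,\ell\}$. Taking $S=T=\emptyset$ in \eqref{approx} shows that $c_A\ge0$. Start from the partition $\{[n]\}$ and run through the sets $A$ with $c_A<\ell$ in order of increasing $c_A$. At each step, split every block $B$ that meets both $A$ and $A^c$ into $B\cap A$ and $B\setminus A$. Each split adds one block. By \eqref{approx}, it increases the sum of $h$ over the blocks by at most $c_A$, which we call its cost.

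Let $\cB_*$ be the final partition. For $0\le s<\ell$, let $\cB_s$ be the partition reached after using all sets with $c_A\le s$. There are $|\cB_*|-|\cB_s|$ splits of cost larger than $s$, so that
\[
\sum_{B\in\cB_*}h(B)-h([n])\le\int_0^\ell\left(|\cB_*|-|\cB_s|\right)ds.
\]
By monotonicity, $\sum_{i\in B}h(\{i\})-h(B)\le(|B|-1)\ell$ for each $B\in\cB_*$. Adding these bounds,
\[
\sum_ih(\{i\})-h([n])\le\int_0^\ell\left(n-|\cB_s|\right)ds.
\]
A set with $c_A\le s$ does not cut $\cB_s$. Hence $\theta\,(n-|\cB_s|)\le\nu(c_A>s)$ by \eqref{theta}. The integral of the right hand side is $\sum_A\nu(A)c_A$, and the lemma follows.
\end{proof}

For $p\in\cP(\Om)$, the function $h(S)=\sh(p_S)$ satisfies \eqref{approx} with $\delta=0$, because mutual information is monotone. Therefore
\begin{equation}\label{subadd}
\theta\,H(p\tc\otimes_ip_i)\le\sum_A\nu(A)\,H(p\tc p_A\otimes p_{A^c}).
\end{equation}
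This is the generalized subadditivity inequality introduced in \cite{CS}, now for arbitrary $\nu$.

\subsection{Truncation}
In the rest of this section $p$ is a probability on $[M]^n$ with uniform single site marginals, so that $\pi$ is uniform on $[M]^n$. We put
\[
d=H(p\tc\pi),\qquad r_A=p_A\otimes p_{A^c},\qquad\ell=\log M,\qquad L=\frac M{\ell^3},\qquad\e_M=\frac{\log\ell}\ell.
\]
Note that $H(p\tc r_A)=d-H(r_A\tc\pi)\le d$. The letter $K$ denotes constants that depend only on $n$. We assume $M\ge M_0$, where $M_0$ is an absolute constant ensuring that $\log L-1\ge\ell/2$ and $\log\ell\ge2$.

The next lemma says that \eqref{subadd} survives a truncation of the likelihood ratio at level $L$.

\begin{lemma}\label{lem:trunc}
One has
\[
\sum_A\nu(A)\,p\left[\log\min\{p/r_A,L\}\right]\ge(\theta-K\e_M)\,d.
\]
\end{lemma}

\begin{proof}
We work on the support of $p$. Set $g=\log(p/\pi)$ and $g_A=\log(p/r_A)$. Let $G$ be the set where $g_A\le\log L$ for all $A$, and let $\beta=p(G^c)$. The terms of the sum $H(p\tc r_A)=\sum(pg_A-p+r_A)$ are nonnegative, and they are at least $p\,\ell/2$ where $g_A>\log L$. Hence
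\begin{equation}\label{beta}
\beta\le Kd/\ell.
\end{equation}

We first claim that
\begin{equation}\label{good}
\theta\,p[g;G]\le\sum_A\nu(A)\,p[g_A;G]+2\beta.
\end{equation}
We may assume $p(G)>0$. Let $p'=p(\cdot\tc G)$ and $a=-\log p(G)$. Since $p'_i\le e^a\pi_i$,
\[
H(p'\tc\otimes_ip'_i)=H(p'\tc\pi)-\sum_iH(p'_i\tc\pi_i)\ge p'[g]-(n-1)a.
\]
Also $H(p'\tc p'_A\otimes p'_{A^c})\le H(p'\tc r_A)=p'[g_A]+a$. Apply \eqref{subadd} to $p'$ and multiply by $p(G)$. Since $\theta(n-1)\le1$ and $a\,p(G)\le\beta$, we obtain \eqref{good}.

For $x\in G^c$ we apply Lemma \ref{lem:greedy} to $h(S)=-\log p_S(x_S)$. This function is nondecreasing, and $h(\{i\})=\ell$. For $S\subset A$ and $T\subset A^c$,
\[
I(S,T)-I(A,A^c)=\log\frac{Q(x)}{p(x)},\qquad Q=p_{S\cup T}\,\frac{p_A}{p_S}\,\frac{p_{A^c}}{p_T},
\]
where $Q=0$ wherever $p_{S\cup T}=0$. Let $\delta(x)\ge0$ be the maximum of this logarithm over the $4^n$ triples $(A,S,T)$. Since $\ell-\log L=3\log\ell$, Lemma \ref{lem:greedy} gives
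\begin{equation}\label{bad}
\theta\,g(x)\le\sum_A\nu(A)\min\{g_A(x),\log L\}+3\log\ell+\delta(x).
\end{equation}
Each $Q$ is a probability, and $H(p\tc Q)=H(p\tc r_A)-H(p_{S\cup T}\tc p_S\otimes p_T)\le d$. For all real $v$ and all $t\ge2$ one has $(v-t)_+\le2e^{-t}(e^v-1-v)$. Taking $v=\log(Q/p)$ and $t=\log\ell$, we get $p[(v-t)_+]\le2d/\ell$. Consequently
\[
p[\delta;G^c]\le\beta\log\ell+Kd/\ell.
\]
Integrate \eqref{bad} over $G^c$, add \eqref{good}, and use \eqref{beta}.
\end{proof}

\subsection{Decoupling two particles}
For two strings on the same set of sites, write $x\perp y$ if they differ at every site. Let $\pi^{(2)}$ be uniform on the pairs $x,y\in[M]^n$ with $x\perp y$. Let $\omega$ be a probability on these pairs with both marginals equal to $p$, and set
\[
d'=H(\omega\tc\pi^{(2)})-d.
\]
Thus $d'$ is the conditional relative entropy of the second particle given the first. Write $\omega^A$ for the law of $(y_Ax_{A^c},x_Ay_{A^c})$ under $\omega$, and $q_A$ for the law of $x_Ay_{A^c}$.

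\begin{lemma}\label{lem:dec}
For all $A\subset[n]$,
\[
\Delta(q_A,r_A)\le2(d'-d)+Kd/M.
\]
\end{lemma}

\begin{proof}
Let $b=(1-1/M)^{-1}\le2$, and consider the measure $R(x,y)=b^np(x)p(y)\ind(x\perp y)$. Then $\sum\omega\log(\omega/R)=d'-d$. For $S\ne\emptyset$, both $p_S$ and $\pi_S$ are bounded by $1/M$. Hence
\[
\sum_{x_S}p_S(x_S)^2-M^{-|S|}=\sum_{x_S}\left(p_S(x_S)-\pi_S(x_S)\right)^2\le\frac4M\,\Delta(p_S,\pi_S)\le\frac{4d}M.
\]
By inclusion-exclusion,
\[
|R|-1=b^n\sum_{S\neq\emptyset}(-1)^{|S|}\Big(\sum_{x_S}p_S(x_S)^2-M^{-|S|}\Big)\le\frac{Kd}M.
\]
Let $\tilde r$ be the image of $R$ under $(x,y)\mapsto x_Ay_{A^c}$. By \eqref{hell},
\begin{equation}\label{dec1}
\Delta(q_A,\tilde r)\le\Delta(\omega,R)\le d'-d+Kd/M.
\end{equation}

Next we compare $\tilde r$ with $r_A$. Summing over $y_A$ and $x_{A^c}$ gives $\tilde r=r_A\,u_A\,u_{A^c}$, where, for $z$ in the support of $r_A$,
\[
u_A(z)=b^{|A|}\,p\left(\si_A\perp z_A\tc\si_{A^c}=z_{A^c}\right).
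\]
Again by inclusion-exclusion,
\[
u_A(z)-1=b^{|A|}\sum_{\emptyset\ne S\subset A}(-1)^{|S|}\left(p_S(z_S\tc z_{A^c})-\pi_S(z_S)\right).
\]
Under $r_A$, the string $z_S$ is independent of $z_{A^c}$ and has law $p_S\le1/M$. By Pinsker's inequality and the chain rule, the second moment of each summand is therefore at most
\[
\frac1M\sum_{z_{A^c}}p_{A^c}(z_{A^c})\,\|p_S(\cdot\tc z_{A^c})-\pi_S\|_1^2\le\frac2M\,H(p_{S\cup A^c}\tc\pi_{S\cup A^c})\le\frac{2d}M.
\]
The same holds for $A^c$. Since $u_A,u_{A^c}\le2^n$, we obtain
\[
\Delta(\tilde r,r_A)\le r_A\left[(u_Au_{A^c}-1)^2\right]\le Kd/M.
\]
The lemma follows from \eqref{dec1} and $\Delta(q_A,r_A)\le2\Delta(q_A,\tilde r)+2\Delta(\tilde r,r_A)$.
\end{proof}

\begin{proposition}\label{prop:step}
With $w_M=10M/(\log M)^2$, one has
\[
(\theta-K\e_M)\,d\le\sum_A\nu(A)\,H(\omega\tc\omega^A)+w_M\,(d'-d).
\]
\end{proposition}

\begin{proof}
Fix $A$, and write $q=q_A$, $r=r_A$ and $\Delta=\Delta(q,r)$. Both $p$ and $q$ have marginals $p_A$ and $p_{A^c}$, so they vanish outside the support of $r$. On this support define $u=\min\{p/r,L\}$. Passing to the second marginals and using $\log s\le s-1$,
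\[
H(\omega\tc\omega^A)\ge H(p\tc q)\ge p[\log u]-q[u-1].
\]
We have $r[u-1]\le0$ and $|u-1|\le L$. Moreover,
\[
r[(u-1)^2]\le4L\,r[(\sqrt u-1)^2]\le4L\,\Delta(p,r)\le4Ld.
\]
Write $q-r=2\sqrt r\,(\sqrt q-\sqrt r)+(\sqrt q-\sqrt r)^2$. The Cauchy--Schwarz inequality gives
\[
q[u-1]\le4\sqrt{Ld\,\Delta}+L\Delta\le\frac d\ell+(4\ell+1)L\Delta\le\frac d\ell+\frac{5M}{\ell^2}\,\Delta.
\]
By Lemma \ref{lem:dec} this is at most $Kd/\ell+w_M(d'-d)$. Average over $A$ and apply Lemma \ref{lem:trunc}.
\end{proof}

\section{Relative entropy decay}\label{sec:decay}
In this section $C$ denotes constants that depend only on $\nu$. For $\tau\in S_N$, let $\tau_A\in\cS_{N,n}$ have component $\tau$ at the sites of $A$ and the identity elsewhere. A collision is the right multiplication by $\tau_A$, with $\tau$ a transposition. A permutation of the rows is the right multiplication by some $\tau_{[n]}$.

\subsection{A fixed number of particles}
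\begin{lemma}\label{lem:fixed}
For every $N\ge2$ one has $\alpha_\bbS(N,\nu)>0$.
\end{lemma}

\begin{proof}
Let $\cG$ be the group generated by the collisions of positive rate and by the row permutations. If $\nu(A)>0$, it contains $\tau_A$ and $\tau_{A^c}$ for all $\tau\in S_N$. Call $B\subset[n]$ good if $c_B\in\cG$ for all even $c\in S_N$. The set $[n]$ is good. If $c$ is a $3$-cycle and $\tau$ is a transposition within its support, then
\[
c_B\,\tau_A\,c_B^{-1}\,\tau_A^{-1}=(c^{-1})_{A\cap B}.
\]
The $3$-cycles generate the even permutations. Hence if $B$ is good and $\nu(A)>0$, then $B\cap A$ and $B\setminus A$ are good. By separation all singletons are good, and so $\cG=\pa^{-1}(V_\bbS)$.

The symmetric classes are therefore the cosets of $\cG$. If we add uniformly random row permutations at rate one, the dynamics becomes irreducible and reversible on each of them. Such a chain has a positive modified logarithmic Sobolev constant \cite{BT}. The added moves do not contribute to the entropy production of a symmetric measure, which proves the lemma.
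\end{proof}

\subsection{The lower bound}\label{ss:lower}
Let $\mu$ be a symmetric probability on a symmetric class $\cC\subset\cS_{N,n}$. Then
\[
\cE(\mu)=\frac{N-1}2\,\cD,\qquad\cD=\sum_A\nu(A)\,H(\mu\tc\mu^{1,2,A}),
\]
and we may assume $\cD<\infty$.

For $2\le M\le N$, condition on the rows $M+1,\dots,N$. In each column, relabel the $M$ unused letters by $1,\dots,M$ in increasing order. The conditional law of the first $M$ rows becomes a random symmetric probability $\mu^{(M)}$ on $\cS_{M,n}$. The relabeling shifts the parity vector by an amount determined by the revealed rows. Thus $\mu^{(M)}$ is supported on a symmetric class $\cC_M$, and the same operation turns $\pi_\cC$ into $\pi_{\cC_M}$. Averaging over the revealed rows under $\mu$, set
\[
E_M=\bbE\,H(\mu^{(M)}\tc\pi_{\cC_M}),\qquad d_M=E_M-E_{M-1}\quad(M\ge3).
\]
Then $E_N=H(\mu\tc\pi_\cC)$, and $0\le d_M\le E_M$ by the chain rule. A collision between rows $1$ and $2$ does not affect the revealed rows, so the chain rule also gives
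\begin{equation}\label{condD}
\bbE\sum_A\nu(A)\,H\left(\mu^{(M)}\tc(\mu^{(M)})^{1,2,A}\right)=\cD.
\end{equation}
In particular, by the definition of $\alpha_\bbS$,
\begin{equation}\label{tail}
E_M\le\frac{M-1}{2\,\alpha_\bbS(M,\nu)}\,\cD.
\end{equation}

If $M\ge4$, the parity of any column can be changed without altering two given rows. Hence the two-row marginal of $\pi_{\cC_M}$ is $\pi^{(2)}$. Let $\omega$ be the two-row marginal of $\mu^{(M)}$. By symmetry its single site marginals are uniform. By symmetry and the chain rule, the associated quantities $d$ and $d'$ have expectations $d_M$ and $d_{M-1}$. Proposition \ref{prop:step} and \eqref{condD} then yield
\begin{equation}\label{rec}
(\theta-K\e_M)\,d_M\le\cD+w_M\,(d_{M-1}-d_M),\qquad M_0\le M\le N.
\end{equation}

Let $M_0\le m<N$. Summing by parts,
\[
\sum_{M=m+1}^Nw_M(d_{M-1}-d_M)\le w_{m+1}\,d_m+\sum_{M=m+1}^{N-1}(w_{M+1}-w_M)\,d_M.
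\]
Here $w_{M+1}-w_M\le10/(\log M)^2\le10\,\e_M$, and $\e_M\le\e_m$. Summing \eqref{rec} over $m<M\le N$, we obtain
\[
(\theta-K\e_m)(E_N-E_m)\le N\cD+w_{m+1}E_m.
\]
Fix $m_0\ge M_0$ such that $K\e_{m_0}\le\theta/2$. Using \eqref{tail}, we conclude that for $m_0\le m<N$,
\begin{equation}\label{boot}
\frac1{\alpha_\bbS(N,\nu)}\le\frac N{N-1}\,\frac2{\theta-K\e_m}+\frac{C\,m^2}{N\,\alpha_\bbS(m,\nu)}.
\end{equation}
Take first $m=m_0$. By Lemma \ref{lem:fixed}, this shows that $\inf_{N\ge2}\alpha_\bbS(N,\nu)>0$. Knowing this, take $m=\lceil N^{1/3}\rceil$. The last term in \eqref{boot} is then $O(N^{-1/3})$, and therefore, for all large $N$,
\begin{equation}\label{lowerb}
\alpha_\bbS(N,\nu)\ge\tfrac12\,\theta-C\e_N.
\end{equation}

\subsection{The upper bound}
Let $\cB$ attain the minimum in \eqref{theta}, and put $\psi=\nu(A\text{ cuts }\cB)=\theta\,(n-|\cB|)$. Let $\Gamma$ be the subgroup of $\cG=\pa^{-1}(V_\bbS)$ consisting of the $\eta$ with $\eta_i=\eta_{i'}$ whenever $i,i'$ lie in the same block. Let $\mu$ be uniform on $\Gamma$. This measure is symmetric, and it is invariant under the collisions of positive rate whose set does not cut $\cB$. Since $|\cG|\ge2^{-n}(N!)^n$ and $|\Gamma|\le(N!)^{|\cB|}$,
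\begin{equation}\label{H0}
H(\mu\tc\pi_\cG)\ge(n-|\cB|)\,N\log N-CN.
\end{equation}

Run the process from $\mu$ up to time $t=1/\log N$. Call a collision {\em isolated} if no other collision in $[0,t]$ involves either of its rows. An isolated collision commutes with all the others. Hence the final configuration is $\eta\,g_0\,g_1\,g_2$, where $\eta$ is the initial configuration and
\begin{itemize}
\item $g_0$ is the product of the isolated collisions that do not cut $\cB$;
\item $g_1$ is the product of the isolated collisions that cut $\cB$;
\item $g_2$ is the product of the remaining collisions, in chronological order.
\end{itemize}
Since $\eta\,g_0$ has law $\mu$, subadditivity of Shannon entropy gives
\begin{equation}\label{gain}
H(\mu\tc\pi_\cG)-H(\mu e^{t\cL_N}\tc\pi_\cG)=\sh(\mu e^{t\cL_N})-\sh(\mu)\le\sh(g_1)+\sh(g_2).
\end{equation}

To determine $g_1$ it suffices to say, for each pair of rows, whether it carries an isolated collision that cuts $\cB$, and with which set. For a given pair this event has probability at most $y=\psi t/N$. Therefore
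\[
\sh(g_1)\le\binom N2\,y\,\log\frac{2^ne}y\le\frac{\psi\,tN}2\left(\log N+\log\log N+C\right).
\]
A given collision fails to be isolated with probability at most $2t$. The number $R$ of factors in $g_2$ thus has mean at most $t^2N$. Each factor takes at most $2^nN^2$ values, and $\sh(R)\le1+\log(1+\bbE R)$. Hence
\[
\sh(g_2)\le\sh(R)+\bbE R\,\log(2^nN^2)\le C\,tN.
\]
The left hand side of \eqref{gain} is at least $(1-e^{-\alpha_\bbS(N,\nu)t})H(\mu\tc\pi_\cG)$. By \eqref{H0},
\[
1-e^{-\alpha_\bbS(N,\nu)\,t}\le\tfrac12\,\theta\,t\,(1+C\e_N).
\]
Since $t\le\e_N$, it follows that for all large $N$,
\begin{equation}\label{upperb}
\alpha_\bbS(N,\nu)\le\tfrac12\,\theta+C\e_N.
\end{equation}

\subsection{Proof of Theorem \ref{th:ent} and Corollary \ref{cor:irr}}
The uniform positivity of $\alpha_\bbS$ was shown in Section \ref{ss:lower}, and \eqref{eq:main} follows from \eqref{lowerb} and \eqref{upperb}. If $\nu$ is separating and $\nu(A\ni i)>0$ for all $i$, then $\hat\nu$ is separating. It is therefore enough to check that
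\begin{equation}\label{lift}
\alpha(N,\nu)=\alpha_\bbS(N,\hat\nu).
\end{equation}
Given $\mu$ on $\cS_{N,n}$, let $\hat\mu$ be the law of $(\tau,\eta_1\tau,\dots,\eta_n\tau)$, where $\eta$ has law $\mu$ and $\tau$ is an independent uniform permutation. This is a bijection onto the symmetric probabilities on $\cS_{N,n+1}$. It preserves relative entropy, and it maps the uniform measures on the classes of $\nu$ onto the uniform measures on the symmetric classes of $\hat\nu$. Given $\tau$, the collision $(j,l,A)$ acts on $\eta$ as the collision $(\tau(j),\tau(l),A)$. Hence $\cE(\hat\mu)=\cE(\mu)$. This proves \eqref{lift}, and with it Theorem \ref{th:ent}.

We turn to the corollary. Classes are invariant, so (i) implies (ii). If $V=\bbF_2^n$, then $V$ lies in no hyperplane $\{v_i=v_{i'}\}$ or $\{v_i=0\}$. Thus $\nu$ satisfies all the hypotheses of Theorem \ref{th:ent}, and there is a single class, which gives (iii). Finally, (iii) implies convergence to the uniform measure from every initial state, and hence (i). \qed

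\subsection{Proof of Theorem \ref{th:kac}}
For each $i$, choose a map $[N]\to X_i$ that takes the value $x$ exactly $N\rho_{i,x}$ times. Applying these maps to the entries defines $\Phi:\cS_{N,n}\to\Om_\rho$. This map commutes with collisions and row permutations, and it sends the uniform measure to $\pi_\rho$.

Since $N>|X_i|$, two letters in column $i$ have the same image. Exchanging them changes the parity of that column and leaves $\Phi$ unchanged. Hence $\Phi$ sends $\pi_\cC$ to $\pi_\rho$ for any symmetric class $\cC$. If $f=\mu_N/\pi_\rho$, then $\mu=(f\circ\Phi)\,\pi_\cC$ is a symmetric probability with $H(\mu\tc\pi_\cC)=H(\mu_N\tc\pi_\rho)$, and $\Phi$ sends $\mu e^{t\cL_N}$ to $\mu_{N,t}$. Relative entropy does not increase under push forward, so \eqref{eq:rho} follows.

For \eqref{eq:nonlin} we argue as in \cite{CS}. By \eqref{lower}, $p_t$ and $\pi$ have the same support for $t>0$. Put $r_A=p_{t,A}\otimes p_{t,A^c}$. Then
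\[
r_A[\log(p_t/\pi)]\le H(r_A\tc\pi)=H(p_t\tc\pi)-H(p_t\tc r_A).
\]
By \eqref{boltz} and \eqref{subadd},
\[
\frac d{dt}H(p_t\tc\pi)=\sum_A\nu(A)\,(r_A-p_t)[\log(p_t/\pi)]\le-\sum_A\nu(A)\,H(p_t\tc r_A)\le-\theta\,H(p_t\tc\pi).
\]
Since $H(p_t\tc\pi)$ is continuous at $t=0$, this proves \eqref{eq:nonlin}. \qed

\end{document}
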